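# Exact Hydrodynamical Solutions for the Higher Surface Modes of a Two-Dimensional Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamical equations of a Bose-Einstein condensate in a two-dimensional harmonic trap are shown to possess exact, uniformly rotating solutions for every surface mode $m\ge3$. The solutions are analytic up to the edge of the cloud and lie outside the class of linear distortions that contains the known solution for $m=2$. For each $m$ an uncountable family is constructed, with amplitudes accumulating at zero, and the leading amplitude-dependent frequency shift is obtained in closed form.

---

The hydrodynamical description of a trapped condensate [1] allows some of its collective excitations to be followed beyond the linear regime. The scaling solutions of Ref. [2] were enlarged by Storey and Olshanii [3] to the class of all linear distortions of the cloud, which gave an exact solution for the rotating $m=2$ mode. The same ellipsoids underlie later work on rotating traps [4] and the classical solutions for shallow water in a paraboloidal basin [5]. All of them have a quadratic velocity potential. The surface modes with $m\ge3$, which have been excited experimentally [6], do not, and to our knowledge no exact nonlinear solution has been found for any of them. In this letter we prove that, in two dimensions, such solutions exist for every $m$.

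We consider planar motion in an isotropic trap, as in a long cylindrical condensate or one whose axial motion is frozen. When the atomic mass, trap frequency and coupling constant are set to 1, the density $\rho$ and velocity potential $\phi$ obey

$$\partial_t\rho+\nabla\cdot(\rho\nabla\phi)=0,\qquad \partial_t\phi+\tfrac12|\nabla\phi|^2+\tfrac12r^2+\rho=\mu .\tag{1}$$

For $\mu=1/2$ the ground state fills the unit disc. Fix $m\ge3$ and put $\alpha_0=\sqrt{m(m+2)}$, whose continued fraction is $[m;1,2m,1,2m,\dots]$. Our solutions are labelled by the numbers

$$\alpha=[m;1,2m,\dots,1,2m,1,*,*,\dots],\tag{2}$$

where each $*$ is freely chosen to be 1 or 2. These numbers accumulate at $\alpha_0$ from below. The result is as follows.

*For every $\alpha$ of the form (2) sufficiently close to $\alpha_0$, Eqs. (1) with $\mu=1/2$ have an exact solution with $m$-fold symmetry, whose pattern rotates at a constant rate $\Omega$. The fields $\rho$ and $\phi$ are real analytic in a neighbourhood of the cloud. Its edge is an analytic curve that moves with the fluid, and $\nabla\rho\ne0$ there. The edge, the potential and the mode frequency $\omega=m\Omega$ are*

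$$\begin{aligned}r&=1+A\cos m(\theta-\Omega t)+O(A^2),\\ \phi&=m^{-1/2}A\,r^m\sin m(\theta-\Omega t)+o(A^2),\\ \omega&=\sqrt m\left[1+\frac{m(m^2-1)}{2(2m-1)}A^2+o(A^2)\right].\end{aligned}\tag{3}$$

*The ratio $A^2/(\alpha_0-\alpha)$ tends to a positive constant as $\alpha\to\alpha_0$, and different $\alpha$ give different solutions.*

There are two obstacles. The mode is exactly resonant with infinitely many others, and the flow in the rotating frame is supersonic near the edge, which produces small divisors. We first show that the nonlinearity detunes every resonance. We then solve the equations by Newton's method on a complex torus surrounding the cloud, and continue the solution inwards.

Let $z_1=re^{i(\theta-\Omega t)}$ and $z_2=\bar z_1$, and write $q=z_1z_2$, $J=z_1\partial_1-z_2\partial_2$ and $\phi=-i\psi(z_1,z_2)$. Equations (1) become

$$\begin{gathered}F(\psi)\equiv\partial_1(\rho u^1)+\partial_2(\rho u^2)=0,\qquad \rho=\mu-\tfrac12q+2\,\partial_1\psi\,\partial_2\psi+\Omega J\psi,\\ u^1=2\partial_2\psi+\Omega z_1,\qquad u^2=2\partial_1\psi-\Omega z_2 .\end{gathered}\tag{4}$$

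From now on $z_1$ and $z_2$ are independent variables. We seek a convergent power series $\psi$ with real coefficients, antisymmetric under $z_1\leftrightarrow z_2$, so that $\phi$ is real. No boundary condition is needed: where $\rho=0$, Eq. (4) itself says that the edge moves with the fluid. The linearisation of $F$ is

$$L=\partial_iu^iu^j\partial_j+2\mathcal G[\rho],\qquad \mathcal G[f]=\partial_1f\partial_2+\partial_2f\partial_1,$$

where each derivative acts on everything to its right.

We use monomials $z^\nu=z_1^az_2^b$ with $l\equiv a-b=mk$ and $k$ an integer. Each exponent $\nu$, or *site*, is labelled by $k$ and $N=a+b+1$. Antisymmetric functions are expanded in $z_1^az_2^b-z_1^bz_2^a$ with $k\geq1$. Define $\Omega_\alpha>0$ by $\alpha^2=m^2(1+2\Omega_\alpha^2)$. For $\psi=0$ and $\Omega=\Omega_\alpha$,

$$Lz^\nu=\lambda_\nu z^\nu+4\mu ab\,z^\nu/q,\qquad \lambda_\nu=\tfrac12(\alpha^2k^2+1-N^2).\tag{5}$$

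The surface mode $e_1=z_1^m-z_2^m$ is a null vector when $\alpha=\alpha_0$, that is, when $\Omega^2=1/m$. This is the linear result $\omega=\sqrt m$ of Ref. [1].

At $\alpha_0$ the condition $\lambda_\nu=0$ is Pell's equation. Its solutions, the *resonant sites*, are $(\pm N_j,k_j)$ with $N_j+\alpha_0k_j=(m+1+\alpha_0)^j$, $j\ge1$. We call the corresponding antisymmetric functions $e_{\pm j}$, and allow negative powers of $z_1,z_2$. Both $N_j$ and $k_j$ obey the recursion $k_{j+1}=(2m+2)k_j-k_{j-1}$. It follows that $k_{j+1}\ge7k_j$, and that at the sites $(N_j,k_j)$ with $j\ge2$

$$k\ge2m+2,\qquad N\ge2m^2+4m+1,\qquad m\le b\le k/2-1 .\tag{6}$$

For $\alpha$ of the form (2), put $\delta=\alpha^2-\alpha_0^2<0$. At a resonant site $\lambda_\nu=\delta k^2/2$. We claim that, for $\alpha$ near $\alpha_0$, $k\geq1$ and integer $N$,

$$k|N-\alpha k|\ge\frac1{2m+2},\qquad |\lambda_\nu|\ge\frac38\ \text{ at non-resonant sites}.\tag{7}$$

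Two standard facts [9] are used. If $k|N-\alpha k|<1/2$, then $N/k$ is a convergent of $\alpha$. A convergent in lowest terms that is followed by the partial quotient $c$ has $k|N-\alpha k|>1/(c+2)$. These give the first bound.

For the second, take $N\ge0$. The convergents followed by $2m$ are resonant sites. A non-resonant site therefore has $k|N-\alpha k|\ge\min\{1/4,\,4/(2m+2)\}$, the second alternative covering proper multiples of resonant sites. If $|N-\alpha k|<1/2$, then $N+\alpha k\ge(2m+1)k$, and hence $|N^2-\alpha^2k^2|\ge7/4$. Otherwise $|N^2-\alpha^2k^2|\ge\alpha/2>7/4$. This proves (7). The second bound also holds at $\alpha_0$, where $2\lambda_\nu$ is an integer.

We now calculate how a wave of small amplitude $\epsilon$ shifts the resonances. Take $\mu=1/2$ and write $p=m-2$. Substitution in (4) gives exactly

$$F(\epsilon e_1)=\epsilon(m^2\Omega^2-m)e_1-4m^3(m-1)\epsilon^3q^pe_1 .\tag{8}$$

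The operator (5) is symmetric on the unit disc. Projecting (8) on $e_1$ therefore gives the third-order solvability condition

$$\Omega^2=\frac1m+\Gamma\epsilon^2,\qquad \Gamma=4m(m-1)\frac{m+1}{2m-1}.\tag{9}$$

The eigenfunctions of (5) are the Zernike polynomials $Z_{ab}=\binom{a+b}{a}z^\nu+\dots$. They have mean square $1/N$ on the disc and satisfy $Nz_1Z_{ab}=(a+1)Z_{a+1,b}+bZ_{a,b-1}$ [10].

Let $Z$ be the polynomial at the site $(N_j,k_j)$, $j\ge2$. Take $\psi=\epsilon e_1$ and $\Omega^2=1/m$. No other resonant site is reached in second order, so perturbation theory yields a polynomial $h=Z+O(\epsilon)$ and a number $c_j$ with $Lh=c_j\epsilon^2Z+O(\epsilon^3)$. Including the shift (9), we shall prove that

$$C_j\equiv c_j+\Gamma l_j^2\le-\tfrac12l_j^2\qquad(j\ge2).\tag{10}$$

Expand $L=L_0+\epsilon(L_1^++L_1^-)+\epsilon^2L_2$, where each minus operator follows from its plus partner by $z_1\leftrightarrow z_2$. One finds

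$$L_1^+z^\nu=4\sqrt m\,b(2a-b+m)\,z_1^mz^\nu/q,$$

and the part of $L_2$ that conserves $k$ is $-8m^2\mathcal G[q^{m-1}]$. We conjugate to $e^{\epsilon R}Le^{-\epsilon R}$, with $R=R^++R^-$ and $R^+=2\sqrt m\,z_1^{m-1}\partial_2$. The first-order term becomes $S=S^++S^-$, where

$$S^+=L_1^+-[L_0,R^+]=-4\sqrt m\,(m-1)\,z_1^p\,\partial_2(1-q)\partial_2$$

is the adjoint of $S^-$. The second-order term becomes $L_2-\frac12[L_1+S,R]$. It is evaluated on monomials using

$$(L_1^++S^+)z^\nu=4\sqrt m\,b\left[2a+pb+m-\frac{(m-1)(b-1)}q\right]\frac{z_1^mz^\nu}q$$

and $\mathcal G[q^s]z^\nu=(2ab+sa+sb)q^{s-1}z^\nu$. Its $k$-conserving part is

$$\tilde L_2=4m(m-1)\left\{m\,\mathcal G[q^p(1-q)]-l^2\left[2q^p+pq^{p-1}(1-q)\right]\right\}.$$

Let $\langle\cdot\rangle$ be the expectation in the normalised state $Z$. Integrating by parts and using $\mathcal G[1-q]Z=-(l^2/m)Z$ gives

$$m\langle\mathcal G[q^p(1-q)]\rangle=-l^2\langle q^p\rangle-mp\,\langle pq^{p-1}-(p+1)q^p\rangle .$$

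Since $q\le1$ on the disc,

$$\langle\tilde L_2\rangle\le-4m(m-1)\,l^2(3-k^{-2})\langle q^p\rangle .\tag{11}$$

For $0\le i\le p$ put $x=i+1$, $y=m-x$ and $d=y-x$. By induction from the Zernike recursion, the normalised matrix element of $z_2^p$ from $(a,b)$ to $(a-p+i,b+i)$ is

$$w_i=\binom pi\frac{a!}{(a-p+i)!}\,\frac{(b+i)!}{b!}\,\frac{\sqrt{N(N-d)}}{\prod_{r=-i}^{p-i}(N-r)},$$

and $\langle q^p\rangle=\sum_iw_i^2$. The operator $\partial_2(1-q)\partial_2$ and its adjoint do not raise the degree. Comparing leading coefficients then shows that it maps $Z_{ab}$ to $-(a+1)bZ_{a+1,b-1}$.

Thus $S^\mp$ leads to the sites $(a\mp y,b\pm x)$. There $\lambda=\mp(\alpha_0-d)(N'\mp g)$, with

$$g=\tfrac12(\alpha_0+d)<y+\tfrac12,\qquad N'=N-\frac{\alpha_0(N-\alpha_0k)}{\alpha_0-d}\in\left(N-\tfrac1{32},N\right).$$

The second-order formula is consequently

$$c_j=\langle\tilde L_2\rangle+16m(m-1)^2\sum_{i=0}^pT_i\,(1-P_i^2\,\Xi_i),\tag{12}$$

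where $T_i$ comes from $S^-$, the term $T_iP_i^2\Xi_i$ comes from $S^+$, and

$$T_i=\frac{w_i^2(b+x)^2(a+1-y)^2}{(\alpha_0-d)(N'-g)},\qquad P_i=\prod_{r=0}^{x-1}\frac{b-r}{b+r+1},$$

$$\Xi_i=\frac{N+d}{N-d}\,\frac{N'-g}{N'+g}\prod_{r=0}^{y-1}\left(\frac{a+r+1}{a-r}\right)^2\prod_{r=-i}^{p-i}\left(\frac{N-r}{N+r}\right)^2 .$$

We bound the factors in turn. By (6), $\frac N2\ln\frac{N+r}{N-r}$ differs from $r$ by at most $1/(12m)$ when $|r|\le m$, and $\Xi_i$ contains $2m$ factors of this type. Also $\ln\frac{a+r+1}{a-r}\ge(2r+1)/N$ and $gN/N'<y+0.51$. Therefore

$$\tfrac N2\ln\Xi_i\ge y^2-pd-y-0.51-\tfrac16>0,$$

because $y^2-pd-y=(y-m+1)(y-m+2)+p\ge1$. So $\Xi_i>1$.

Next, $P_i$ is a product of factors $(1-s_r)/(1+s_r)$ with $\sum s_r=s=x^2/(2b+1)$. For $s\le1$ this gives $P_i\ge(1-s)/(1+s)$, and hence

$$(b+x)^2(1-P_i^2)\le x^2(2b+1).$$

For $s>1$ the same inequality follows from $x<b$. We also have

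$$a+1-y\le a+\tfrac12\le N'-g,\qquad(2a+1)(2b+1)=2mk^2+1,\qquad\alpha_0-d\ge(2x+1)\left(1-\tfrac1{6m}\right).$$

Together these give

$$4(m-1)T_i(1-P_i^2\Xi_i)\le l^2w_i^2\,\frac{4x^2}{2x+1}\left(1-\frac1{2m}\right).$$

The last factor absorbs the $k^{-2}$ in (11), and (9), (11) and (12) combine to

$$\frac{C_j}{4m(m-1)l^2}\le\frac{m+1}{2m-1}-\sum_iw_i^2\left(3-\frac{4x^2}{2x+1}\right).\tag{13}$$

The bracket equals $5/3$ at $i=0$ and is at least $9/5-2i$ for $i\ge1$. By (6),

$$\frac{w_{i+1}}{w_i}\le\frac{(p-i)(b+1+i)}{(i+1)(a-p+i+1)}\le\frac1{2(i+1)} .$$

Since $\sum_{i\ge1}(2i-9/5)/(2^ii!)^2<0.09$, the sum in (13) exceeds $1.57w_0^2$. Finally,

$$w_0^2=\frac{N-p}N\prod_{r=0}^{p-1}\left(1+\frac b{a-r}\right)^{-2}\ge\left(1-\frac1{2m}\right)e^{2/m-1}>\frac23\,\frac{m+1}{2m-1}>\frac13 .$$

The middle step uses $3/e>1.1$ and $e^{2/m}(1-\frac1{2m})^2\ge1+m^{-1}-2m^{-3}$. The right side of (13) is thus below $-0.07/3$, which proves (10).

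We turn to the full nonlinear problem. Equation (4) is invariant under $\psi\to\tau\psi(z/\sqrt\tau)$, $\mu\to\tau\mu$. We use this to set $\mu=\tau/2$ with $\tau$ small, so that the cloud lies deep inside the torus $|z_1|=|z_2|=1$. The coefficient of $e_1$ is taken to be $\zeta=\tau^{m-1}$. The unscaled amplitude $\epsilon$ then satisfies

$$\epsilon^2=\zeta^2\tau^p=\tau^M,\qquad\zeta^3=\tau^{M+1},\qquad M=3m-4 .$$

In the variables $X_i=\ln z_i$,

$$L=q^{-1}\partial_{X_i}\,qG^{ij}\partial_{X_j},\qquad G^{ii}=(u^i/z_i)^2,\qquad G^{12}=(u^1u^2+2\rho)/q .$$

At $\psi=\tau=0$ and $\Omega=\Omega_\alpha$, $G$ is the constant form $G_\alpha(\nu,\nu)=\Omega_\alpha^2(a-b)^2-2ab$. Its null vectors are $\ell_\pm=\frac12(\alpha\pm m,\alpha\mp m)$.

We look for a complex change of variables $X=\Phi(Y)=Y+\xi(Y)$ that keeps these vectors null. Here $\xi$ is periodic, has $m$-fold symmetry, and obeys $\xi_2(Y_1,Y_2)=\xi_1(Y_2,Y_1)$. Define

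$$\tilde G=(\partial\Phi)^{-1}G(\partial\Phi)^{-T},\qquad E_\pm=\tilde G(\ell_\pm,\ell_\pm),\qquad\kappa=\frac{\tilde G(\ell_+,\ell_-)}{G_\alpha(\ell_+,\ell_-)} .$$

Then $E_-$ is the mirror image of $E_+$, and $\tilde G-\kappa G_\alpha$ is linear in $E_\pm$. Let $D$ be the diagonal operator $De^{\nu\cdot Y}=\lambda_\nu e^{\nu\cdot Y}$. The product rule gives, up to terms linear in $E_\pm$,

$$L=\frac\kappa W(D-V)W,\qquad W^2=\kappa\,e^{\xi_1+\xi_2}\det\partial\Phi,\qquad V=\frac{DW}W .\tag{14}$$

The perturbation has become a bounded potential.

Following Moser [11], we add temporary counterterms $\eta_j$. We do so at the resonant sites with $|j|\le n$, where $n\ge3$ is fixed below, and call the remaining resonant sites *high*. The unknowns are $U=(\xi,\chi,\Omega,\eta)$ with $\chi=\psi\circ\Phi$. The equations, written collectively as $E(U)=0$, are

$$E_0\equiv\Big[F(\psi)-\sum_{0<|j|\le n}\eta_je_j\Big]\circ\Phi=0,\qquad E_+=0,\qquad E_j\equiv\psi_{[j]}-\zeta_j=0 .\tag{15}$$

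Here $\psi_{[j]}$ is the coefficient of $e_j$ in $\psi$. It equals $\overline{\chi e^{-\nu\cdot\Phi}\det\partial\Phi}$, where $\nu$ is the site of $e_j$ and the bar denotes the mean over the torus. We prescribe $\zeta_1=\zeta$, $\zeta_j=0$ for $j<0$, and

$$\zeta_j=\sigma_j\zeta^{3^{j-1}},\qquad-1\le\sigma_j\le1\qquad(2\le j\le n).$$

We measure functions by the Banach-algebra norms $\|f\|_s=\sum|f_\nu|e^{s(|a|+|b|)}$, $\frac12\le s\le1$, and let $|U|_s$ include three derivatives of $\xi$ and $\chi$. By the chain rule, $E$, $W$ and $V$ are analytic expressions in these derivatives. They are therefore bounded holomorphic maps on a fixed ball about $\tau=0$, $U=(0,0,\Omega_\alpha,0)$, at which point $E=0$. Constants below may depend on $m$ and $n$, but not on $\alpha$, $s$ or $\sigma_j$.

Write a variation of $U$ as $\dot\xi=(\partial\Phi)v$, $\dot\chi=h+v\cdot\partial\chi$, so that $h$ is the variation of $\psi$ at fixed $X$. Then

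$$\begin{aligned}\dot E_0&=Lh+\dot\Omega\,\partial_\Omega F-\textstyle\sum\dot\eta_j\,e_j\circ\Phi+v\cdot\partial E_0,\\ \dot E_+&=\dot G-2\tilde G(\ell_+,\partial v_+)+v\cdot\partial E_+,\\ \dot E_j&=\overline{he^{-\nu\cdot\Phi}\det\partial\Phi}.\end{aligned}$$

Here $v_\pm=\ell_\pm\cdot v$, and $\dot G$ is the variation of $G$ at fixed $X$, evaluated on $(\partial\Phi)^{-T}\ell_+$. It is linear in $\dot\Omega$ and $\partial h$.

As in Ref. [12], we drop the terms that are linear in $E$. With $f=Wh$, a Newton step consists of solving

$$\begin{gathered}(D-V)f+\frac W\kappa\Big(\dot\Omega\,\partial_\Omega F-\sum\dot\eta_j\,e_j\circ\Phi\Big)=-\frac W\kappa E_0,\\ \dot E_j=-E_j,\qquad\overline{\dot G/\kappa}=-\overline{E_+/\kappa}\end{gathered}\tag{16}$$

for $(f,\dot\eta,\dot\Omega)$, and then

$$2G_\alpha(\ell_+,\partial v_+)=(\dot G+E_+)/\kappa,\qquad\overline{v_+}=0,\tag{17}$$

with $v_-$ the mirror image of $v_+$. The last condition in (16) makes (17) solvable. The divisors in (17) are $\alpha(\alpha k-a-b)$, so by (7) its solution loses one derivative.

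Call the operator in (16) $\mathcal L$. At the centre of the ball it is

$$\mathcal L_0(f,\dot\eta,\dot\Omega)=\Big(Df-\sum\dot\eta_je_j,\ f_{[j]},\ 2m^2\Omega_\alpha\dot\Omega\Big).$$

The function $f$ drops out of the last entry because only its coefficient at $\nu=(1,1)$ could contribute, and this vanishes by antisymmetry. By (7), $\mathcal L_0$ has a uniformly bounded inverse away from the high sites. The difference $\mathcal L-\mathcal L_0$ is a bounded operator, holomorphic in $(\tau,U)$.

Since $\mathcal L_0$ and (17) can be inverted on Laurent polynomials, (15) has a unique formal solution in powers of $\tau$ and the $\zeta_j$, normalised by $\bar\xi=0$. Each factor $\zeta_j$ changes $k$ by $\pm k_j$. Substitute the prescribed $\zeta_j$, and let $U_K(\tau)$ be the truncation at order

$$K=2(m-1)3^{n-1}\ge4M .$$

Because $k_j/3^{j-1}$ increases with $j$, this truncation contains only $|k|\le2k_n<k_{n+1}$. It involves no high site, so its finitely many coefficients are analytic in $\alpha$ at $\alpha_0$. Hence $\|E(U_K)\|_1=O(|\tau|^{K+1})$, uniformly in $\alpha$.

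The lowest orders have a simple structure. By (8), $\psi=\zeta e_1$ modulo $\zeta^3$. By induction on the order, $\xi$, $\Omega$, $W$ and $V$ are, modulo $\zeta^3$, power series in the three monomials

$$\zeta z_1^m/q,\qquad\zeta z_2^m/q,\qquad\tau/q,\tag{18}$$

read in the variables $Y$. Modulo $\zeta^3$, a product of these changes $k$ by at most 2 and $N$ by at most $2M$. It therefore cannot connect two resonant sites unless both have $|j|=1$. The only products that leave a site unchanged are $1$ and $\epsilon^2$. In particular

$$\Omega^2=\Omega_\alpha^2+\beta(\alpha)\epsilon^2+O(\zeta^3).$$

Now let $\nu$ be a resonant site with $|j|\ge2$. Take $f=e^{\nu\cdot Y}+\dots$, and choose its non-resonant components by a Neumann series so that they cancel in $(D-V)f$. Modulo $\zeta^3$ what remains is $(\lambda_\nu+\gamma_\nu\epsilon^2)e^{\nu\cdot Y}$. By (7), $|\gamma_\nu|\le C_0$, where $C_0$ depends only on $m$.

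At $\alpha_0$ we can identify $\gamma_\nu$ for $j\geq2$. After rescaling, the polynomial that defined $c_j$ is $h=z^\nu+O(\tau)$, and it satisfies $Lh=(c_j+\beta l_j^2)\epsilon^2z^\nu$ modulo $\zeta^3$. Inserting $f=W(h\circ\Phi)$ in (14) gives $\gamma_\nu=c_j+\beta(\alpha_0)l_j^2$. As $\gamma_\nu$ is bounded, (10) implies

$$\Theta\equiv\beta(\alpha_0)-\Gamma=-\lim_{j\to\infty}C_j/l_j^2\ge\tfrac12 .\tag{19}$$

We now fix $n$ so that $k_{n+1}^2\ge2^MC_0+2$, and define $\tau_*>0$ by

$$\delta=-2m^2\Theta\,\tau_*^M .$$

From here on, $\alpha$ is of the form (2) and so close to $\alpha_0$ that $\tau_*$ is small.

We claim that, for complex $|\tau|\le2\tau_*$ and $|U-U_K(\tau)|_s\le\tau_*^{M+1}$,

$$\|\mathcal L^{-1}\|\le C\tau_*^{-M}.\tag{20}$$

To see this, eliminate by a Neumann series all unknowns except the high components of $f$. These then satisfy an equation with operator $\frac12\delta k^2+\mathcal V$, where $\mathcal V$ is bounded and holomorphic in $(\tau,U)$ on a fixed ball.

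At $U=U_K(\tau)$ and modulo $\zeta^3$, the finite-rank parts of (16) reach only $k\le k_n+2$, so they do not contribute to $\mathcal V$. The preceding discussion and Cauchy's estimate then give

$$\mathcal V=\epsilon^2\,\mathrm{diag}(\gamma_\nu)+O(\tau_*^{M+1}).$$

Thus $\|\mathcal V\|\le(2^MC_0+1)\tau_*^M$, whereas $\frac12|\delta|k^2\ge k_{n+1}^2\tau_*^M$. The reduced operator is invertible with norm at most $\tau_*^{-M}$, and (20) follows.

We iterate (16) and (17) from $U_K(\tau)$, using the norms $s_0=1$, $s_{i+1}=s_i-2^{-i-2}$. Let $\mathcal E_i$ be the norm of $E$ at step $i$. By (20) and Cauchy's estimate for the derivatives, the correction has size at most $C\tau_*^{-M}2^{6i}\mathcal E_i$. The new error consists of the Taylor remainder and the dropped terms, and both are quadratic:

$$\mathcal E_{i+1}\le C\tau_*^{-2M}2^{12i}\mathcal E_i^2 .$$

Since $\mathcal E_0=O(\tau_*^{K+1})$ and $K\ge4M$, induction gives $\mathcal E_i\le2^{-13i}\mathcal E_0$, and the iterates stay in the region where (20) holds. They converge uniformly to an exact solution of (15), with

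$$|U-U_K(\tau)|_{1/2}=O(\tau_*^{K+1-M}).\tag{21}$$

This solution is holomorphic in $\tau$ and continuous in the $\sigma_j$. It has real coefficients for real $\tau$, and equals $(0,0,\Omega_\alpha,0)$ at $\tau=0$.

So far $\psi=\chi\circ\Phi^{-1}$ is defined only near the torus. We now show that its Laurent series has no negative powers. Expand $\psi=\sum_{i\ge1}\tau^i\psi^{(i)}$, and suppose that the terms below order $i$ have none. As $F$ is a polynomial in $z_1$, $z_2$ and the derivatives of $\psi$, the order-$i$ equation reads

$$D\psi^{(i)}=\sum\eta_j^{(i)}e_j+(\text{terms with no negative powers}).$$

Consider a site with a negative power. If it carries no counterterm, then $\lambda_\nu\ne0$ and the coefficient of $\psi^{(i)}$ vanishes. If it carries one, the coefficient was prescribed to be zero. This completes the induction.

Hence $\psi$ is holomorphic in the unit bidisc and satisfies $F=\sum\eta_je_j$ there. It also follows that $\eta_j=0$ for $j<0$.

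It remains to make $\eta_1,\dots,\eta_n$ vanish. Take $\tau$ real, with $\tau_*/2\le\tau\le2\tau_*$. By (21) and $K\ge4M$, each $\eta_j$ agrees with its formal series up to $O(\zeta^{3^{n-1}+3})$. Equations (8), (9) and (19) give

$$\eta_1=\zeta\left[\tfrac12\delta+m^2\Theta\epsilon^2+O(\tau_*^{M+1})\right].\tag{22}$$

In $\eta_j$ with $j\ge2$, three kinds of term are $O(\zeta^{3^{j-1}+3})$. The first contains some $\zeta_i$ with $i>j$. The second contains $\zeta_j$ times a further $\zeta_i$ with $i\ge2$. The third contains only $\zeta_i$ with $i<j$; to reach $k_j$ it must be of order at least $3^{j-2}k_j/k_{j-1}\ge7\cdot3^{j-2}$ in $\zeta$.

The remaining terms are linear in $\zeta_j$. They are found from the equation for $h=\partial\psi/\partial\zeta_j$. Since $\partial\Omega/\partial\zeta_j=O(\zeta^{k_j})$, this equation is $Lh=(\partial\eta_j/\partial\zeta_j)e_j$ modulo $\zeta^3$. At $\alpha_0$ it is the problem that defined $c_j$. Therefore

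$$\eta_j=\zeta^{3^{j-1}}\left\{\sigma_j\left[\tfrac12\delta k_j^2+\big(c_j+\beta(\alpha_0)l_j^2\big)\epsilon^2\right]+O(\tau_*^{M+1})\right\}.$$

Combining this with (22), we obtain

$$\begin{aligned}\eta_1/\zeta&=m^2\Theta\,(\tau^M-\tau_*^M)+O(\tau_*^{M+1}),\\ \eta_j/\zeta^{3^{j-1}}-\sigma_jk_j^2\,\eta_1/\zeta&=C_j\sigma_j\tau^M+O(\tau_*^{M+1}).\end{aligned}\tag{23}$$

By (10) and (19), each of these $n$ continuous functions has opposite signs on the corresponding pair of faces of the box $[\tau_*/2,2\tau_*]\times[-1,1]^{n-1}$. Under this condition the Poincaré-Miranda theorem [13] guarantees a common zero. There all the counterterms vanish, and $F(\psi)=0$ exactly.

At this zero, (23) gives $\epsilon^2=\tau_*^M[1+O(\tau_*)]$, and hence $\Omega^2=1/m+\Gamma\epsilon^2+o(\epsilon^2)$. In the bidisc $\psi=\zeta e_1+O(\zeta^3)$, and every monomial of $\psi$ has degree at least $m$. Scaling back to $\mu=1/2$, we find on $|z_i|\le3$ that

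$$\psi=\epsilon e_1+O(\epsilon\zeta^2)=\epsilon e_1+o(\epsilon^2).$$

With $A=2\sqrt m\,\epsilon$, the density is $\frac12(1-r^2)+Ar^m\cos m(\theta-\Omega t)+O(A^2)$. The implicit function theorem gives the analytic edge, and (3) follows.

Finally, suppose that $\alpha$ and $\alpha'$ gave the same solution. They would share $\epsilon$, which is the coefficient of $e_1$, and hence $\tau$ and $G$. The gradients of the two functions $\ell_+\cdot\Phi^{-1}$ would be nearby null vectors of $G$, and so parallel. The mean of their cross product over the torus is $m(\alpha'-\alpha)/2$, so $\alpha=\alpha'$. This completes the proof.

The frequency in (3) can be checked in two limits. At $m=2$ the formula reduces to $\sqrt2\,(1+A^2)$, the expansion of the exact result of Ref. [3]. For large $m$ it gives $\omega^2\simeq m(1+m^2A^2/2)$, the perturbative dispersion relation of nonlinear edge waves on a beach [8].

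Each solution also generates a family that is closed under isotropic modulation of the trap. Let the trap frequency be $\omega_\perp(t)$, and let $\ddot\Lambda+\omega_\perp^2\Lambda=\Lambda^{-3}$ and $dt'=dt/\Lambda^2$. By the scaling symmetry of Refs. [2,14], the density $\Lambda^{-2}\rho(\mathbf r/\Lambda,t')$ and the potential $\phi(\mathbf r/\Lambda,t')+\dot\Lambda r^2/2\Lambda$, plus a function of time, are again exact. In particular, $A$ is unchanged by a planar free expansion.

In conclusion, exact nonlinear rotating solutions of the two-dimensional hydrodynamical equations exist for every surface mode $m\ge3$, although each such mode is resonant with infinitely many others. The solutions are given by a convergent iteration rather than in closed form. Their labels (2) form an uncountable set of measure zero, and we have not shown existence at every small amplitude. We make no claim about stability, which fails at some amplitudes even for $m=2$ [15].

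The existence proof is restricted to two dimensions. In a three-dimensional axisymmetric trap (8) still holds, and projecting it over the ellipsoid gives

$$\frac\omega{\sqrt m}\simeq1+\frac{m(m-1)}2A^2\prod_{r=1}^{m-2}\frac{m+r}{m+r+3/2}.$$

This last formula is only a perturbative result.

Among earlier exact solutions, those of Refs. [2–5] keep the cloud ellipsoidal. The triangular breather [7] does not, but it is only piecewise smooth and is far from equilibrium. The edge waves of Ref. [8] are finite-order amplitude expansions. As for method, the use of badly approximable frequencies to bound divisors follows Bambusi and Paleari [16]. Straightening characteristics within a Newton scheme, in the presence of infinitely many resonances, was used for standing water waves by Iooss, Plotnikov and Toland [17]. The ingredients particular to the present problem are the detuning inequality (10) and the continuation from a complex torus, which avoids working at either the sonic line or the free boundary.
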